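\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MD}{\mathcal{M}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\Lift}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[2]{\lVert#1\rVert_{#2}}
\newcommand{\di}{\,\mathrm{d}}

\begin{document}

\title[Energy decay for power-law fluids]
{The critical exponent for the decay of the energy of power-law fluids in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

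\begin{abstract}
We study the Cauchy problem in $\R^3$ for an incompressible fluid whose viscous
stress is a pure power, of order $p-1$, of the rate of strain, with $p\ge 6/5$.
The initial velocity has finite energy and the force belongs to $L^1(0,\infty;L^2)$.
We prove that the kinetic energy tends to zero for all such data and all
Leray--Hopf solutions if and only if $p\le 11/5$. For every $p>11/5$ we construct a
smooth flow, driven by an arbitrarily small force, which keeps almost all of its
energy forever by moving it to larger and larger scales.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The motion of an incompressible power-law fluid filling the whole space is
described, in $Q_\infty=\R^3\times(0,\infty)$, by the problem
\begin{alignat}{2}
\label{eq:pde}
\partial_t u+\Div(u\otimes u)-\Div S(Du)+\nabla P&=f\,,\quad \Div u=0\,,
&\qquad&\text{in $Q_\infty$,}\\
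\label{eq:init}
u(x,0)&=u_0(x)\,,&&x\in\R^3\,.
\end{alignat}
The unknowns are the velocity $u$ and the pressure $P$, while
\begin{equation}
\label{eq:stress}
Du=\tfrac12\big(\nabla u+(\nabla u)^T\big)\,,\qquad S(Du)=\abs{Du}^{p-2}Du\,.
\end{equation}
Our standing hypotheses are
\begin{equation}
\label{eq:data}
p\ge \frac65\,,\qquad u_0\in L^2(\R^3)\,,\quad \Div u_0=0\,,\qquad
f\in L^1(0,\infty;L^2(\R^3))\,.
\end{equation}
We write $\norm{\cdot}{r}$ for the norm of $L^r(\R^3)$, $r'=r/(r-1)$, and
$p^*=3p/(3-p)$ when $p<3$.

\begin{definition}
\label{d:weak}
A weak solution of \eqref{eq:pde}--\eqref{eq:init} is a bounded and weakly
continuous map $u:[0,\infty)\to L^2(\R^3)$ such that $\Div u=0$,
$\nabla u\in L^p(Q_\infty)$, and
\begin{equation}
\label{eq:weak}
\int_{\R^3}(u(t)-u_0)\cdot\eta\di x
=\int_0^t\!\!\int_{\R^3}\big[(u\otimes u-S(Du)):\nabla\eta+f\cdot\eta\big]\di x\di t'
\end{equation}
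for all $t>0$ and all solenoidal $\eta\in C_c^\infty(\R^3)$. It is a Leray--Hopf
solution if in addition
\begin{equation}
\label{eq:energy}
\frac12\norm{u(t)}{2}^2+\int_s^t\norm{Du}{p}^p\di t'
\le\frac12\norm{u(s)}{2}^2+\int_s^t\!\!\int_{\R^3}f\cdot u\di x\di t'
\end{equation}
for $s=0$ and for almost all $s>0$, and for all $t>s$.
\end{definition}

The global bounds required in Definition~\ref{d:weak} are those which follow from
\eqref{eq:data}, \eqref{eq:energy} and Korn's inequality. For the existence theory,
in various domains and ranges of $p$, we refer to \cite{Lady}, \cite{Lions},
\cite{Pok}, \cite{FMS}, \cite{Wolf}, \cite{DRW}.

For the Navier--Stokes equations, $p=2$, Leray \cite{Leray} asked whether the energy
of a weak solution must vanish as $t\to\infty$. It is classical that it does, also in
the presence of a force as in \eqref{eq:data}. Here we find all the exponents
$p\ge6/5$ for which this statement is true.

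\begin{theorem}
\label{t:decay}
Let $6/5\le p\le 11/5$. Then every weak solution of \eqref{eq:pde}--\eqref{eq:init}
satisfies
\begin{equation}
\label{eq:mean}
\lim_{t\to\infty}\frac1t\int_t^{2t}\norm{u(t')}{2}\di t'=0\,,
\end{equation}
and every Leray--Hopf solution satisfies
\begin{equation}
\label{eq:decay}
\lim_{t\to\infty}\norm{u(t)}{2}=0\,.
\end{equation}
\end{theorem}

\begin{theorem}
\label{t:nondecay}
Let $p>11/5$ and $\kappa\in(0,1)$. There exist axisymmetric
$u,P\in C^\infty(\R^3\times[0,\infty))$ and a continuous $f$, all compactly supported
in $\R^3\times[0,T]$ for each $T<\infty$, which satisfy \eqref{eq:pde} pointwise and
are such that
\begin{equation}
\label{eq:nondecay}
\int_0^\infty\norm{f(t)}{2}\di t\le\kappa\,,\qquad
1-\kappa\le\norm{u(t)}{2}\le1+\kappa\quad\text{for all $t\ge0$.}
\end{equation}
The field $u$ is a Leray--Hopf solution, and \eqref{eq:energy} holds with equality.
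\end{theorem}

\subsection{Example: flows without a force}
Let $f=0$. Theorem~\ref{t:decay} answers Leray's question in the affirmative for shear
thinning fluids with $p\ge6/5$, and for shear thickening fluids up to and including
$p=11/5$. No smallness or localization of $u_0$ is needed, and no local energy
inequality is assumed.

\subsection{Example: the Smagorinsky stress}
Let $p=3$, so that \eqref{eq:stress} is the eddy viscosity law of \cite{Sma}, without
molecular viscosity. Along a sequence of times $t_k\to\infty$, the flow of
Theorem~\ref{t:nondecay} is close in $L^2$ to a column of fluid which stretches along
its axis. The length, radius and speed of the column are of order
\[
2^{7k/15}\,,\qquad 2^{4k/15}\,,\qquad 2^{-k/2}\,,
\]
respectively. Thus the volume doubles from $t_k$ to $t_{k+1}$, at almost constant energy.

\begin{remark}
\label{r:scaling}
The threshold can be guessed by dimensional analysis. An eddy of unit energy and
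diameter $\ell$ has speed $\ell^{-3/2}$ and turns over in a time $\ell^{5/2}$, during
which it dissipates the energy $\ell^{(11-5p)/2}$. For $p>11/5$ these losses are summable
over the scales $\ell=2^k$. The main difficulty in Theorem~\ref{t:nondecay} is to make the
energy actually pass from one scale to the next. Inertia is essential for this: if the
convective term is dropped from \eqref{eq:pde}, the proof of Theorem~\ref{t:decay} is
valid for all $6/5\le p<3$.
\end{remark}

\begin{remark}
\label{r:open}
The force in Theorem~\ref{t:nondecay} is arbitrarily small, but it is not zero. We do not
know whether \eqref{eq:decay} can fail for $p>11/5$ when $f=0$.
\end{remark}

For $p=2$ Leray's question was answered by Kato \cite{Kato} and Masuda \cite{Mas}. Rates of
decay were obtained by Schonbek \cite{Sch} and Wiegner \cite{Wie} through Fourier
splitting; the latter paper proves \eqref{eq:decay} for $f\in L^1(0,\infty;L^2)$. See
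\cite{ORS} for other classes of forces.

Decay of non-Newtonian flows in the whole space was studied, among others, in \cite{Bae},
\cite{GZ}, \cite{NP}, \cite{Dong}. For instance, \cite{Dong} obtains the Newtonian rates for
the Ladyzhenskaya model with $p\ge3$ and $u_0\in L^2\cap L^r$, $1\le r<2$. The tools in this
area are Fourier splitting and the spectral decomposition of the Stokes operator. They
exploit a quadratic part of the dissipation, such as the one given by the stress
$(\mu_0+\mu_1\abs{Du}^{p-2})Du$ with $\mu_0>0$, which is absent from \eqref{eq:stress}. We are
not aware of an earlier result deciding the validity of \eqref{eq:decay} for
\eqref{eq:pde}--\eqref{eq:data}. The exponent $11/5$ is well known from \cite{Lady},
\cite{Lions} in the opposite role: for $p\ge 11/5$ viscosity dominates at small scales,
and the solution is an admissible test function. Below $p=6/5$ the dissipation does not
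control the energy even locally, and Leray--Hopf solutions are not unique \cite{BMS}; we do
not treat that range.

In the proof of Theorem~\ref{t:decay}, for $p\le2$ we separate low and high frequencies, in
the spirit of \cite{Sch}, \cite{ORS}. For $p>2$ we localize in space instead, and test the
equation with a bounded function of $u$. Bounded truncations were used in the existence
theory in \cite{FMS}, \cite{Wolf}.

The idea that a force which is small in $L^1L^2$ can steer an ideal fluid between very
different states of equal energy is due to Shnirelman \cite{Shn}. To beat viscosity at
infinitely many scales we need a transition whose derivatives grow only polynomially in the
inverse of the error, and we build one explicitly. We work in the classical
quasi-cylindrical approximation for slender vortices (see \cite{Hall}), and in
Lemma~\ref{l:focus} we use the semi-Lagrangian description of long waves from \cite{Zak},
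\cite{Bre}. Iterating one transition across scales is a familiar device in cascades towards
small scales, see \cite{Tao}, \cite{BDL}. A related question, on the escape of energy to
infinity in axisymmetric Euler flows without swirl, is raised in \cite{BCK}; our flows rely
on swirl.

Section~\ref{s:aux} collects some inequalities and the building blocks of the construction.
Theorem~\ref{t:decay} is proved in Section~\ref{s:decay}, which uses only
Lemmas~\ref{l:interp} and~\ref{l:balance}. Theorem~\ref{t:nondecay} is proved in
Section~\ref{s:nondecay}, which uses only the remaining lemmas.

\section{Auxiliary results}
\label{s:aux}

We fix a smooth non-increasing $\theta:\R\to[0,1]$ with $\theta=1$ on $(-\infty,1]$ and
$\theta=0$ on $[2,\infty)$. We also fix an even $K\in C_c^\infty(\R^3)$ with $K\ge0$ and
$\int K=1$. For $R>0$ let
\[
K_R(x)=R^{-3}K(x/R)\,,\qquad \varphi_R(x)=1-\theta(\abs{x}/R)\,.
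\]
The norm $\norm{\nabla\varphi_R}{3}$ does not depend on $R$.

\begin{lemma}
\label{l:interp}
Let $6/5\le p<3$, $\norm{v}{2}\le M$, $\nabla v\in L^p(\R^3)$. Then
$\norm{v}{p^*}\le c\norm{\nabla v}{p}$, and
\begin{alignat}{2}
\label{eq:high}
\norm{v-K_R*v}{2}&\le cR^{\frac52-\frac3p}\norm{\nabla v}{p}\,,&\qquad&\text{if $p\le2$,}\\
\label{eq:gn}
\norm{v}{2p'}^2&\le c\norm{\nabla v}{p}^{\frac{6}{5p-6}}\,,&&\text{if $p>2$.}
\end{alignat}
The constant $c$ depends only on $p$ and $M$.
\end{lemma}

\begin{proof}
The first bound is the Sobolev inequality. We have
$\norm{v-K_R*v}{p}\le cR\norm{\nabla v}{p}$ and $\norm{v-K_R*v}{p^*}\le c\norm{\nabla v}{p}$.
If $p\le 2$, then $1/2=a/p+(1-a)/p^*$ with $a=5/2-3/p\in[0,1]$, and H\"older's inequality
gives \eqref{eq:high}. If $p>2$, then $1/(2p')=(1-a)/2+a/p^*$ with $a=3/(5p-6)\in(0,1)$,
which gives \eqref{eq:gn}.
\end{proof}

Let $\PP$ be the Leray projector, which is bounded on $L^r$ for $1<r<\infty$. For a matrix
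field $F\in L^r$ we set $\widetilde F=F-(\Delta^{-1}\Div\Div F)I$. By the
Calder\'on--Zygmund inequality,
\begin{equation}
\label{eq:cz}
\PP\Div F=\Div\widetilde F\,,\qquad\norm{\widetilde F}{r}\le c\norm{F}{r}\,.
\end{equation}
Given a weak solution $u$, we write
\[
M=\sup_{t\ge0}\norm{u(t)}{2}\,,\quad d(t)=\norm{\nabla u(t)}{p}\,,\quad
e(T)=\int_T^\infty\big(d^p+\norm{f}{2}\big)\di t\,.
\]
Thus $e(T)\to0$ as $T\to\infty$.

\begin{lemma}
\label{l:balance}
Let $u$ be a weak solution with $6/5\le p<3$. Let $\beta\in C^2(\R^3)$ have bounded second
derivatives, with $\beta(0)=0$ and $\nabla\beta(0)=0$. Let $\varphi=1$ or
$\varphi=\varphi_R$, and for $\varrho>0$ set
\[
v=K_\varrho*u\,,\qquad \eta=\varphi\,(\nabla\beta)(v)\,,\qquad
\mathcal N=\PP\Div\big(K_\varrho*(u\otimes u)\big)\,.
\]
Then $\norm{\nabla\eta}{p}\le cd$ for almost all times, and for all $t>T\ge0$
\begin{equation}
\label{eq:balance}
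\begin{split}
\int_{\R^3}\varphi\beta(v(t))\di x
&\le\int_{\R^3}\varphi\beta(v(T))\di x+c\,e(T)\\
&\quad+\int_T^t\Big|\int_{\R^3}\mathcal N\cdot\eta\di x\Big|\di t'\,,
\end{split}
\end{equation}
where $c$ depends only on $p$, $M$ and $\beta$.
\end{lemma}

\begin{proof}
We have $\abs{\eta}\le c\abs{v}$, so that $\norm{\eta}{2}\le c$ and
$\norm{\eta}{p^*}\le cd$. Moreover
\[
\norm{\nabla\eta}{p}\le c\norm{\nabla v}{p}+c\norm{v}{p^*}\norm{\nabla\varphi}{3}\le cd\,.
\]
Since $\norm{u\otimes u}{1}\le M^2$, Young's inequality gives
\begin{equation}
\label{eq:N2}
\norm{\mathcal N}{2}\le c\varrho^{-5/2}\,,
\end{equation}
and similar bounds for the derivatives of $\mathcal N$. Writing $S=S(Du)$, we claim that
\begin{equation}
\label{eq:molleq}
v(t)-v(T)=\int_T^t\big[\Div(K_\varrho*\widetilde S)-\mathcal N+K_\varrho*\PP f\big]\di t'\,.
\end{equation}
Indeed, the difference of the two sides belongs to $L^2+L^{p'}$ and is solenoidal. By
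\eqref{eq:weak} it annihilates all solenoidal test fields. It is therefore harmonic, and
hence zero.

By \eqref{eq:molleq}, $v(x,\cdot)$ is locally absolutely continuous for every $x$. We apply
the chain rule to $\varphi\beta(v)$, multiply by $1-\varphi_n$, integrate by parts in $x$,
and let $n\to\infty$. The term containing $\nabla\varphi_n$ disappears by dominated
convergence, because
\begin{equation}
\label{eq:cutoff}
\norm{\eta\otimes\nabla\varphi_n}{p}\le c\norm{\eta}{L^{p^*}(\{\abs{x}>n\})}\,.
\end{equation}
We find that the increment of $\int\varphi\beta(v)\di x$ over $(T,t)$ equals
\[
\int_T^t\!\!\int_{\R^3}\big[-(K_\varrho*\widetilde S):\nabla\eta-\mathcal N\cdot\eta
+(K_\varrho*\PP f)\cdot\eta\big]\di x\di t'\,.
\]
As $\norm{\widetilde S}{p'}\le cd^{p-1}$ by \eqref{eq:cz}, this proves \eqref{eq:balance}.
\end{proof}

The rest of the section concerns slender axisymmetric flows. They are described on the half
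plane $H=\{(y,z):y\ge0\}$, where $z$ is the axial variable and $y$ is half the square of the
distance from the axis. We denote by $\norm{\cdot}{H}$ the norm of $L^2(H)$, and by $\tau$
the time variable.

\begin{definition}
\label{d:arc}
An \emph{arc} is a pair $(\psi,\Gamma)$ of smooth compactly supported functions on
$H\times I$, $I$ a compact interval, such that $\psi=0$ on $\{y=0\}$, $\Gamma=0$ near
$\{y=0\}$, and
\[
\MD\Gamma=0\,,\qquad\text{where}\quad\MD=\partial_\tau+\psi_y\partial_z-\psi_z\partial_y\,.
\]
Its axial velocity, swirl velocity and pressure are
\[
w=\psi_y\,,\qquad V=\frac{\Gamma}{\sqrt{2y}}\,,\qquad
q=-\int_y^\infty\frac{\Gamma(s,z,\tau)^2}{4s^2}\di s\,.
\]
Its \emph{state} at time $\tau$ is $X(\tau)=(w,V)\in L^2(H;\R^2)$, and its \emph{defect} is
\[
\int_I\norm{\MD w+q_z}{H}\di\tau\,.
\]
A \emph{chain} from $X$ to $X'$, for $X,X'\in L^2(H;\R^2)$, is a finite sequence of arcs.
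Its \emph{cost} is the sum of their defects and of the following distances in $L^2(H)$:
from $X$ to the initial state of the first arc, from the final state of each arc to the
initial state of the next, and from the final state of the last arc to $X'$.
\end{definition}

Our arcs depend on a small parameter $\eps\in(0,\eps_0]$, $\eps_0\le1/10$. From now on the
constants $c$ and the exponents $C$ are independent of $\eps$. A family of smooth functions
is called \emph{tame} if the supports lie in a ball of radius $\eps^{-C}$ about the origin
and, for each $j\ge0$, the derivatives of order $j$ are bounded by $\eps^{-C_j}$. A family
of arcs is tame if $\psi$ and $\Gamma$ are tame, $\abs{I}\le\eps^{-C}$, and $\Gamma=0$ for
$y\le\eps^{C}$.

Let $(r,\vartheta,x_3)$ be cylindrical coordinates in $\R^3$. Given a speed $U$, a radius
$\rho$ and a length $Z$ such that
\begin{equation}
\label{eq:scales}
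\rho\le Z\,,\qquad U^2\rho^2Z=\frac{3}{4\pi}\,,
\end{equation}
we set $y=r^2/(2\rho^2)$, $z=x_3/Z$, $\tau=Ut/Z$. To a state $X=(w,V)$ we associate the
field $\Lift X=U(Ve_\vartheta+we_3)$ on $\R^3$. On axisymmetric functions
$\mathrm{d}x=2\pi\rho^2Z\di y\di z$, so that
\begin{equation}
\label{eq:isom}
\norm{\Lift X}{2}=\sqrt{3/2}\,\norm{X}{H}\,.
\end{equation}
We also write $E[u,P]=\partial_tu+u\cdot\nabla u+\nabla P$.

\begin{lemma}
\label{l:lift}
Let $p>2$ and let a tame family of arcs be given. There is $C>0$ with the following
property. For each $\eps$ and all $U,\rho,Z$ as in \eqref{eq:scales} there are smooth,
compactly supported, axisymmetric $u$, $P$ on $\R^3\times(Z/U)I$, with $\Div u=0$ and
\begin{align}
\label{eq:lift1}
\norm{u(t)-\Lift X(\tau)}{2}&\le\eps^{-C}\rho/Z\,,\\
\label{eq:lift2}
\int\norm{E[u,P]}{2}\di t&\le2\int_I\norm{\MD w+q_z}{H}\di\tau+\eps^{-C}\rho/Z\,,\\
\label{eq:lift3}
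\int\norm{\Div S(Du)}{2}\di t&\le\eps^{-C}U^{p-3}Z\rho^{-p}\,.
\end{align}
\end{lemma}

\begin{proof}
As $\psi$ vanishes for $y=0$, we can write $\psi_z=2y\phi$ with $\phi$ smooth and tame.
Define
\[
u=U\Big(-\frac\rho Z\sqrt{2y}\,\phi\,e_r+Ve_\vartheta+we_3\Big)\,,\qquad P=U^2q\,.
\]
The fields $\sqrt{2y}\,e_r$ and $\sqrt{2y}\,e_\vartheta$ are linear in $(x_1,x_2)/\rho$, and
$\Gamma/(2y)$ is tame. Hence $u$ and $P$ are smooth, and \eqref{eq:lift1} holds.

We have $ru_r=-U\rho^2\psi_z/Z$ and $ru_\vartheta=U\rho\Gamma$. It follows that $\Div u=0$,
that $\partial_t+u\cdot\nabla=(U/Z)\MD$ on axisymmetric scalar functions, and that
$\partial_rP=u_\vartheta^2/r$. The azimuthal component of $E[u,P]$ is
$r^{-1}(\partial_t+u\cdot\nabla)(ru_\vartheta)=0$. Since $\MD\sqrt{2y}=-\sqrt{2y}\,\phi$, we
obtain
\[
E[u,P]=\frac{U^2}{Z}\Big(-\frac\rho Z\sqrt{2y}\,(\MD\phi-\phi^2)\,e_r+(\MD w+q_z)\,e_3\Big)\,.
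\]
This gives \eqref{eq:lift2}, by the change of variables in \eqref{eq:isom} and
$\mathrm{d}t=(Z/U)\di\tau$.

Finally, $\rho\le Z$ implies $\abs{\nabla^ju}\le\eps^{-C}U\rho^{-j}$ for $j=1,2$. As $S$ is
of class $C^1$, after enlarging $C$ we get
\[
\abs{\Div S(Du)}\le c\abs{\nabla u}^{p-2}\abs{\nabla^2u}\le\eps^{-C}U^{p-1}\rho^{-p}\,.
\]
The support of $u(t)$ has measure at most $\eps^{-C}U^{-2}$, and the time interval has
length at most $\eps^{-C}Z/U$. Thus \eqref{eq:lift3} follows.
\end{proof}

The states we need to connect are the \emph{columns}
\[
\Col(a,l,\gamma)=\Big(\gamma\,\frac zl\,\ind_{\{0<y<a,\ \abs{z}<l\}}\,,\,0\Big)\,,\qquad
\norm{\Col(a,l,\gamma)}{H}^2=\frac23\gamma^2al\,.
\]
A column stretches if $\gamma>0$ and contracts if $\gamma<0$. We fix an odd function
$\omega\in C_c^\infty((-3,3))$ with $\omega(\xi)=\xi$ for $\abs{\xi}\le2$, and set
\[
h=\eps^2\,,\qquad b(\xi)=1-\theta\Big(\frac{1-\abs{\xi}}{\eps}\Big)\,,\qquad
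\Sigma=[0,1]\times[-1,1]\,.
\]
Thus $b(\xi)=1$ for $\abs{\xi}\le1-2\eps$, and $b(\xi)=0$ for $\abs{\xi}\ge1-\eps$.

The next lemma smooths the boundary of a column in a way which is almost compatible with
uniform stretching.

\begin{lemma}
\label{l:profile}
There is a tame family of functions $\Phi(s,\zeta)$ on $H$ such that $\Phi(0,\zeta)=0$,
$\Phi=s\zeta$ on $\Sigma$, and
\begin{equation}
\label{eq:profile}
\norm{\Phi_s-\zeta\ind_\Sigma}{H}+\norm{Q}{H}\le c\sqrt\eps\,,
\end{equation}
where $Q=(\Phi_s-\zeta)\Phi_{s\zeta}-(\Phi_\zeta-s)\Phi_{ss}$.
\end{lemma}

\begin{proof}
For $\sigma\ge0$ let
\[
F(\sigma)=\theta(h\sigma)\int_0^\sigma\theta\Big(1+\frac{\sigma'-1}{h}\Big)\di\sigma'\,,
\qquad\chi=F'\,.
\]
Then $0\le F\le2$, $F(\sigma)=\sigma$ on $[0,1]$, $F$ is constant on $[1+h,1/h]$, and $F=0$
on $[2/h,\infty)$. On $[1,1+h]$ we have $\abs{\chi}\le1$, $\abs{\chi'}\le c/h$ and
$\abs{\sigma-F}\le h$. On $[1/h,2/h]$ we have $\abs{\chi}\le ch$ and $\abs{\chi'}\le ch^2$.
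Consequently
\begin{gather}
\label{eq:chi1}
\int_0^\infty\big[(\chi-\ind_{(0,1)})^2+\chi^2(\chi-1)^2+(\chi')^2(\sigma-F)^2\big]\di\sigma
\le ch\,,\\
\label{eq:chi2}
\int_0^\infty\chi^2\di\sigma\le c\,,\qquad
\int_0^\infty(\chi')^2(1+\sigma)^2\di\sigma\le\frac ch\,.
\end{gather}
Define $a(\zeta)$ by
\[
\sqrt{a(\zeta)}=h+(1-h)\,\theta\Big(1+\frac{\abs{\zeta}-1}{\eps}\Big)\,.
\]
Thus $a=1$ for $\abs{\zeta}\le1$, $a=h^2$ for $\abs{\zeta}\ge1+\eps$, and
\begin{equation}
\label{eq:a}
\int_\R\frac{(a')^2}{a}\di\zeta=4\int_\R\big((\sqrt a)'\big)^2\di\zeta\le\frac c\eps\,.
\end{equation}
We take
\[
\Phi(s,\zeta)=\omega(\zeta)a(\zeta)F(\sigma)\,,\qquad\sigma=s/a(\zeta)\,.
\]
Only \eqref{eq:profile} needs a proof. Since $\Phi_s=\omega\chi$ and
$\mathrm{d}s=a\di\sigma$, we get from \eqref{eq:chi1}, \eqref{eq:chi2}
\[
\norm{\Phi_s-\zeta\ind_\Sigma}{H}^2\le ch+c\int_{\{1<\abs{\zeta}<3\}}a\di\zeta\le c\eps\,.
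\]
Next,
\[
\Phi_\zeta=(\omega a)'F-\omega a'\sigma\chi\,,\quad
\Phi_{s\zeta}=\omega'\chi-\frac{\omega a'\sigma\chi'}{a}\,,\quad
\Phi_{ss}=\frac{\omega\chi'}{a}\,,
\]
and therefore
\[
Q=(\omega\chi-\zeta)\omega'\chi+\frac{\omega\chi'}{a}\big[(\zeta a)'\sigma-(\omega a)'F\big]\,.
\]
For $\abs{\zeta}\le2$ this reduces to
\[
Q=\zeta\chi(\chi-1)+\zeta\,\frac{(\zeta a)'}{a}\,\chi'(\sigma-F)\,.
\]
By \eqref{eq:chi1} and \eqref{eq:a}, this strip contributes at most $ch/\eps=c\eps$ to
$\norm{Q}{H}^2$. For $2\le\abs{\zeta}\le3$ we have $a=h^2$ and
$\abs{Q}\le c\abs{\chi}+c(1+\sigma)\abs{\chi'}$, so the contribution is at most $ch$ by
\eqref{eq:chi2}. For $\abs{\zeta}\ge3$ we have $Q=0$.
\end{proof}

We can now double the volume of a column. A stretching column gives its energy to a thin
rotating shell, and stops. The shell contains very little fluid, so that it is cheap to
spread it over twice the length. The low pressure inside it then sets twice as much fluid
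in motion.

\begin{lemma}
\label{l:dilute}
There is a chain from $\Col(1,1,1)$ to $\Col(1,2,-2^{-1/2})$, made of three tame families of
arcs, with cost at most $c\eps^{1/3}$.
\end{lemma}

\begin{proof}
Let $N=1/\eps$, and let $g(\zeta)=b(\zeta)\sqrt{1-\zeta^2}$, extended by zero. Then $(g^2)'$
is bounded uniformly in $\eps$, and it equals $-2\zeta$ for $\abs{\zeta}\le1-2\eps$. Fix a
nonzero $G_0\in C_c^\infty((-1,0))$, and let $G(s)$ be the positive multiple of
$G_0((s-1)/h)$ for which $\int G^2/(4s^2)\di s=1$. For $1\le\Lambda\le2$ set
\[
G_\Lambda(s)=G(1+\Lambda(s-1))\,,\quad
A_\Lambda(s)=\int_s^\infty\frac{G_\Lambda(s')^2}{4(s')^2}\di s'\,,\quad
m_\Lambda=A_\Lambda(0)\,.
\]
As $G_\Lambda$ is supported in $(1-h,1)$, we have $m_\Lambda=\Lambda^{-1}+O(h)$. Also
$0\le A_\Lambda\le m_\Lambda$, $A_\Lambda=m_\Lambda$ on $[0,1-h]$, and $A_\Lambda=0$ on
$[1,\infty)$. Together with \eqref{eq:profile}, this gives
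\begin{equation}
\label{eq:bracket}
\norm{m_\Lambda\Phi_s+\tfrac12(g^2)'(\zeta)A_\Lambda(s)}{H}\le c\sqrt\eps\,.
\end{equation}

1) \emph{The first and the third arc.} Let $\Lambda\in\{1,2\}$ and
\[
L(\tau)=N-\frac{m_\Lambda\tau^2}{4N\Lambda^2}\,,\qquad\abs{\tau}\le\tau_\Lambda\,,
\]
where $\tau_\Lambda>0$ is defined by $L(\tau_\Lambda)=1$. Then $\tau_\Lambda\le cN$,
$\abs{L'}\le c$, and
\begin{equation}
\label{eq:speed}
\Lambda L'(\pm\tau_\Lambda)=\mp\sqrt{m_\Lambda(1-\eps)}\,.
\end{equation}
Put $s=Ly$, $\zeta=z/(\Lambda L)$, so that $\mathrm{d}y\di z=\Lambda\di s\di\zeta$, and define
\[
\psi=\Lambda\frac{L'}{L}\Phi(s,\zeta)\,,\qquad
\Gamma=\frac{G_\Lambda(s)g(\zeta)}{\sqrt{4N}}\,.
\]
We compute
\[
w=\Lambda L'\Phi_s\,,\qquad\MD s=\frac{L'}{L}(s-\Phi_\zeta)\,,\qquad
\MD\zeta=\frac{L'}{L}(\Phi_s-\zeta)\,.
\]
On the support of $\Gamma$ we have $(s,\zeta)\in\Sigma$, hence $\MD s=\MD\zeta=0$. Thus
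$\MD\Gamma=0$. Moreover $q=-Lg(\zeta)^2A_\Lambda(s)/(4N)$, and
\[
\MD w+q_z=-\frac{1}{2N\Lambda}\Big[m_\Lambda\Phi_s+\frac12(g^2)'A_\Lambda\Big]
+\Lambda\frac{(L')^2}{L}\,Q\,.
\]
Since $\int(L')^2L^{-1}\di\tau\le c\int\abs{L'}L^{-1}\di\tau\le c\log N$, estimates
\eqref{eq:profile} and \eqref{eq:bracket} bound the defect by
$c\sqrt\eps\log N\le c\eps^{1/3}$. Note also that $\norm{V}{H}^2\le cL/N$.

The first arc is obtained for $\Lambda=1$, $\tau\in[-\tau_1,0]$, and the third one for
$\Lambda=2$, $\tau\in[0,\tau_2]$. By \eqref{eq:profile} and \eqref{eq:speed}, the initial
state of the first is within $c\sqrt\eps$ of $\Col(1,1,1)$, and the final state of the third
is within $c\sqrt\eps$ of $\Col(1,2,-2^{-1/2})$. At $\tau=0$ we have $\psi=0$ and
$\Gamma=\Gamma_\Lambda$, where
\begin{equation}
\label{eq:shell}
\Gamma_\Lambda(y,z)=\frac{1}{\sqrt{4N}}\,G_\Lambda(Ny)\,g\Big(\frac{z}{\Lambda N}\Big)\,.
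\end{equation}

2) \emph{The second arc.} It remains to join $\Gamma_1$ to $\Gamma_2$. Let $T=N\sqrt\eps$,
and for $0\le\tau\le T$ let $\Lambda(\tau)=2-\theta(1+\tau/T)$ and
$\gamma=\Lambda'/\Lambda$. In the variables $\xi=(Ny-1)/h$, $\zeta=z/N$ define
\[
\psi=\gamma(\tau)\,h\,\omega(\xi)\,\omega(\zeta)\,,\qquad\Gamma=\Gamma_{\Lambda(\tau)}\,,
\]
with $\Gamma_\Lambda$ as in \eqref{eq:shell}. As $\gamma(0)=\gamma(T)=0$, the end states
agree exactly with those of the adjacent arcs. We have
\[
w=N\gamma\,\omega'(\xi)\omega(\zeta)\,,\quad
\MD\xi=-\gamma\,\omega(\xi)\omega'(\zeta)\,,\quad
\MD\zeta=\gamma\,\omega'(\xi)\omega(\zeta)\,.
\]
The function $\Gamma$ depends only on $\Lambda\xi$ and $\zeta/\Lambda$. On its support
$\abs{\xi}\le1$ and $\abs{\zeta}\le2$, so that both these quantities are annihilated by
$\MD$. Hence $\MD\Gamma=0$.

Furthermore $\abs{\MD w}\le cN/T^2$, and $\MD w$ is supported in a set of area at most $ch$.
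The pressure is $q=-g(\zeta/\Lambda)^2A_\Lambda(Ny)/4$; thus $\abs{q_z}\le c/N$, and $q_z$ is
supported in a set of area at most $4$. The defect is therefore at most
\[
c\Big(\frac{N\sqrt h}{T}+\frac TN\Big)=2c\sqrt\eps\,.
\]
All three families are tame, as their formulas show; in each of them $\Gamma=0$ for
$y\le\eps/2$.
\end{proof}

The column produced by Lemma~\ref{l:dilute} contracts. We turn it into a stretching one by
letting its particles pass one another, each with constant axial velocity.

\begin{lemma}
\label{l:focus}
Let $\lambda>0$. For small $\eps$ there is a chain from $\Col(1,1,-1)$ to
$\Col(1/\lambda,\lambda,1)$, made of one tame family of arcs with $\Gamma=0$, with cost at
most $c\sqrt\eps$. The constants may depend on $\lambda$.
\end{lemma}

\begin{proof}
Let $I=[-1,\lambda]$. Fix $j\in C_c^\infty((-1,1))$ with $j\ge0$, $\int j=1$. For
$\sigma\ge0$ let $W(\sigma)=\omega(\sigma-4)$. Then $W$ is supported in $[1,7]$, it has zero
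integral, and $W=\sigma-4$ on $[2,6]$. Define
\begin{gather*}
J(\sigma,z,\tau)=\eps+\frac1\eps\,b(\sigma-4)\,j\Big(\frac{z-W(\sigma)\tau}{\eps}\Big)\,,\\
Y=\int_0^\sigma J\di\sigma'\,,\qquad\Psi=\int_0^\sigma WJ\di\sigma'\,.
\end{gather*}
Since $J\ge\eps$, the equation $y=Y(\sigma,z,\tau)$ defines a smooth function
$\sigma(y,z,\tau)$ on $H\times I$. Each of its derivatives of positive order is bounded by a
power of $1/\eps$. Let $\psi^0=\Psi(\sigma(y,z,\tau),z,\tau)$. Then
\[
\psi^0_y=W(\sigma)\,,\qquad\psi^0_z=\Psi_z-WY_z\,.
\]
From $J_\tau+WJ_z=0$ we get $Y_\tau=-\Psi_z$. Thus, for the operator $\MD$ associated with
$\psi^0$,
\[
J\,\MD\sigma=-\psi^0_z-Y_\tau-WY_z=0\,,
\]
and consequently $\MD\psi^0_y=0$.

We now cut off $\psi^0$. If $y\ge c/\eps$ with $c$ large enough, then $\sigma\ge7$ and
\[
\psi^0=\mu(z,\tau):=\frac1\eps\int_{-1}^1v\,b(v)\,j\Big(\frac{z-v\tau}{\eps}\Big)\di v\,,
\]
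where $\abs{\mu}\le c\eps^{-1}$ and $\abs{\mu_z}+\abs{\mu_\tau}\le c\eps^{-2}$. If
$\abs{z}\ge\abs{\tau}+\eps$, then $\mu=0$, $J=\eps$, and $\psi^0=\eps\Omega(y/\eps)$, where
$\Omega(\sigma)=\int_0^\sigma W$ is supported in $[1,7]$. Let $z_0=\lambda+2$ and
\[
\psi=\psi^0\,\theta(\eps^5y)\,\theta(\abs{z}/z_0)\,,\qquad\Gamma=0\,.
\]
This is a tame family of arcs, with $q=0$. For small $\eps$ there are three regions.
\begin{itemize}
\item Where $y\le\eps^{-5}$ and $\abs{z}\le z_0$, we have $\MD w=0$.
\item Where $y\ge\eps^{-5}$, we have $\psi=\mu\,\theta(\eps^5y)$. Hence
$\abs{w}+\abs{\MD w}\le c\eps^{3}$, on a support of area at most $c\eps^{-5}$.
\item Where $\abs{z}\ge z_0$, we have $\psi=\eps\Omega(y/\eps)\theta(\abs{z}/z_0)$. Hence
$\abs{w}+\abs{\MD w}\le c$, on a support of area at most $c\eps$.
\end{itemize}
So the defect is at most $c\sqrt\eps$, and the last two regions contribute at most
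$c\sqrt\eps$ to $\norm{w}{H}$.

Finally let $\tau\in\{-1,\lambda\}$, and consider the first region, where $w=W(\sigma)$ is
bounded. Write $Y=\eps\sigma+B$. The function $B$ is non-decreasing in $\sigma$ and
$0\le B\le1/\abs{\tau}$. Hence $w=0$ for $y\ge1/\abs{\tau}+7\eps$. Also, $w=0$ if
$\abs{z}\ge\abs{\tau}+\eps$ and $y\ge7\eps$. If instead
$\abs{z}\le\abs{\tau}-(2\abs{\tau}+1)\eps$, then $B$ increases from $0$ to $1/\abs{\tau}$
within the interval
\[
\{\sigma:\abs{\sigma-4-z/\tau}\le\eps/\abs{\tau}\}\subset[3,5]\,,
\]
on which $b(\sigma-4)=1$. For $5\eps\le y\le1/\abs{\tau}$ the value $\sigma(y,z,\tau)$ must
lie in this interval, so that $\abs{w-z/\tau}\le\eps/\abs{\tau}$. The points not covered by
these cases fill an area at most $c\eps$. We conclude that
\[
\norm{X(\tau)-\Col(1/\abs{\tau},\abs{\tau},\operatorname{sign}\tau)}{H}\le c\sqrt\eps\,,
\]
as required.
\end{proof}

\section{Proof of Theorem~\ref{t:decay}}
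\label{s:decay}

We use the notation $M$, $d$, $e$ introduced before Lemma~\ref{l:balance}. In this section
$c$ depends only on $p$ and $M$. The first two steps prove \eqref{eq:mean} in complementary
ranges of $p$.

\textbf{First step.} Let $6/5\le p\le2$, and let $t>\max(T,1)$. We apply
Lemma~\ref{l:balance} with $\beta(v)=\abs{v}^2/2$, $\varphi=1$ and $\varrho=\sqrt t$. In view
of \eqref{eq:N2}, for $t\le t'\le2t$ we obtain
\[
\norm{K_{\sqrt t}*u(t')}{2}^2\le\norm{K_{\sqrt t}*u(T)}{2}^2+c\,e(T)+ct^{-1/4}\,.
\]
For fixed $T$, the first term on the right tends to zero as $t\to\infty$, by Plancherel's
theorem and dominated convergence. Letting $t\to\infty$ and then $T\to\infty$, we get
\begin{equation}
\label{eq:low}
\lim_{t\to\infty}\ \sup_{t\le t'\le2t}\norm{K_{\sqrt t}*u(t')}{2}=0\,.
\end{equation}
On the other hand \eqref{eq:high} gives
\[
\frac1t\int_t^{2t}\norm{u-K_{\sqrt t}*u}{2}^p\di t'
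\le c\,t^{\frac{5p-10}{4}}\int_t^{2t}d^p\di t'\le c\,e(t)\,.
\]
This estimate, H\"older's inequality and \eqref{eq:low} prove \eqref{eq:mean}.

\textbf{Second step.} Let $2<p\le11/5$. We apply Lemma~\ref{l:balance} with
\[
\beta(v)=\sqrt{1+\abs{v}^2}-1\,,\qquad\varphi=\varphi_R\,,
\]
so that $\abs{\eta}\le\min(1,\abs{v})$. We bound the convective term in two ways, uniformly
in $\varrho$ and $R$.

Let $r=2p/(p+2)\in(1,2)$. For almost all times $\Div(u\otimes u)=u\cdot\nabla u$, and
$\norm{u\cdot\nabla u}{r}\le Md$. As $r'>2$, we also have $\norm{\eta}{r'}^{r'}\le M^2$. Hence
\begin{equation}
\label{eq:conv1}
\Big|\int_{\R^3}\mathcal N\cdot\eta\di x\Big|\le\norm{\mathcal N}{r}\norm{\eta}{r'}\le cd\,.
\end{equation}
By \eqref{eq:cz}, $\mathcal N$ is also the divergence of a field whose norm in $L^{p'}$ is at
most $c\norm{u}{2p'}^2$. We integrate by parts, which is allowed by \eqref{eq:cutoff}, and
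use \eqref{eq:gn} to find
\begin{equation}
\label{eq:conv2}
\Big|\int_{\R^3}\mathcal N\cdot\eta\di x\Big|
\le c\norm{u}{2p'}^2\norm{\nabla\eta}{p}\le c\,d^{1+\frac{6}{5p-6}}\,.
\end{equation}
The restriction on $p$ enters here, through
\[
1+\frac{6}{5p-6}-p=\frac{p(11-5p)}{5p-6}\ge0\,.
\]
Using \eqref{eq:conv1} when $d\ge1$ and \eqref{eq:conv2} when $d<1$, we see that the
convective term is bounded by $cd^p$. We insert this in \eqref{eq:balance} and let
$\varrho\to0$, to arrive at
\begin{equation}
\label{eq:tail}
\int_{\R^3}\varphi_R\beta(u(t))\di x\le\int_{\R^3}\varphi_R\beta(u(T))\di x+c\,e(T)\,,
\qquad t>T\,.
\end{equation}

Since $\abs{u}^2\le3\beta(u)$ where $\abs{u}\le1$, the Sobolev inequality yields, for almost
all $t$,
\begin{equation}
\label{eq:split}
\begin{split}
\norm{u}{2}^2&\le3\int_{\R^3}\varphi_R\beta(u)\di x
+\int_{\{\abs{x}<2R\}}\abs{u}^2\di x+\int_{\{\abs{u}>1\}}\abs{u}^{p^*}\di x\\
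&\le3\int_{\R^3}\varphi_R\beta(u)\di x+cR^{5-\frac6p}d^2+c\,d^{p^*}\,.
\end{split}
\end{equation}
Given $\kappa>0$, we choose first $T$ and then $R$ so large that the right hand side of
\eqref{eq:tail} is at most $\kappa^2/3$. By \eqref{eq:split} there is $d_0>0$ such that
$\norm{u(t)}{2}\le2\kappa$ for almost all $t>T$ with $d(t)\le d_0$. The set $\{d>d_0\}$ has
finite measure, because $d\in L^p(0,\infty)$. As $\norm{u}{2}\le M$ and $\kappa$ is
arbitrary, \eqref{eq:mean} follows.

\textbf{Third step.} Let $u$ be a Leray--Hopf solution. By \eqref{eq:mean} we can choose
times $s_n\to\infty$, admissible as $s$ in \eqref{eq:energy}, such that
$\norm{u(s_n)}{2}\to0$. Then
\[
\sup_{t>s_n}\norm{u(t)}{2}^2\le\norm{u(s_n)}{2}^2+2Me(s_n)\to0\,,
\]
which is \eqref{eq:decay}. \qed

\section{Proof of Theorem~\ref{t:nondecay}}
\label{s:nondecay}

Let $p>11/5$, and set
\[
\delta=\frac{5p-11}{12(p+2)}>0\,,\qquad l=2^{\frac13+2\delta}\,.
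\]
In this section $c$ and $C$ depend only on $p$.

\textbf{First step.} We assemble one transition. If $(\psi,0)$ is an arc, so is the pair
given by
\[
2^{-1/2}\,\psi(y,z/2,2^{-3/2}\tau)\,,\qquad\Gamma=0\,.
\]
This change of variables preserves defects and distances between states, and it maps
$\Col(a,l',\gamma)$ to $\Col(a,2l',2^{-1/2}\gamma)$. We apply it to the arc of
Lemma~\ref{l:focus} with $\lambda=l/2$, and append the result to the chain of
Lemma~\ref{l:dilute}. We obtain a chain of four tame families of arcs
\begin{equation}
\label{eq:step}
\text{from}\quad\Col(1,1,1)\quad\text{to}\quad\Col(2/l,\,l,\,2^{-1/2})\,,
\end{equation}
with cost at most $c\eps^{1/3}$. Let $C$ be an exponent for which Lemma~\ref{l:lift} holds
for all four families.

\textbf{Second step.} We repeat the transition at a sequence of scales. For $k\ge k_0$, with
$k_0$ large, let
\[
U_k=\sqrt{\frac{3}{4\pi}}\;2^{-\frac k2}\,,\quad
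\rho_k=2^{(\frac13-\delta)k}\,,\quad Z_k=l^k\,,\quad\eps_k=2^{-\delta k/C}\,.
\]
These scales satisfy \eqref{eq:scales}; let $\Lift_k$ be the corresponding map. We have
$\rho_{k+1}^2=(2/l)\rho_k^2$, $Z_{k+1}=lZ_k$ and $U_{k+1}=2^{-1/2}U_k$. Therefore
\begin{equation}
\label{eq:match}
\Lift_k\Col(2/l,\,l,\,2^{-1/2})=\Lift_{k+1}\Col(1,1,1)\,,
\end{equation}
and $\norm{\Lift_k\Col(1,1,1)}{2}=1$ by \eqref{eq:isom}. Moreover
$\rho_k/Z_k=2^{-3\delta k}$, and by the choice of $\delta$
\begin{equation}
\label{eq:viscous}
U_k^{p-3}Z_k\rho_k^{-p}=c\,2^{(\frac{11-5p}{6}+(p+2)\delta)k}
=c\,2^{-(p+2)\delta k}\le c\,2^{-3\delta k}\,.
\end{equation}

For each $k\ge k_0$ we apply Lemma~\ref{l:lift}, with $U_k$, $\rho_k$, $Z_k$, $\eps_k$, to the
four arcs in \eqref{eq:step}. We list the resulting flows in their natural order as
$(u_n,P_n)$, $n\ge1$, and denote by $u_n^-$ and $u_n^+$ the initial and final values of
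$u_n$. Let
\[
\begin{split}
\mathcal S&=\big|\norm{u_1^-}{2}-1\big|+\sum_{n\ge1}\norm{u_{n+1}^--u_n^+}{2}\\
&\quad+\sum_{n\ge1}\int\big(\norm{E[u_n,P_n]}{2}+\norm{\Div S(Du_n)}{2}\big)\di t\,.
\end{split}
\]
From \eqref{eq:isom}--\eqref{eq:lift3} and \eqref{eq:step}--\eqref{eq:viscous} we deduce
\[
\mathcal S\le c\sum_{k\ge k_0}\big(\eps_k^{1/3}+\eps_k^{-C}2^{-3\delta k}\big)
=c\sum_{k\ge k_0}\big(2^{-\frac{\delta k}{3C}}+2^{-2\delta k}\big)\,.
\]
We fix $k_0$ so large that $\mathcal S\le\kappa/2$. The durations of the flows $u_n$ have
infinite sum, since the fourth arc lasts a fixed time in the variable $\tau$ and
$Z_k/U_k\to\infty$.

\textbf{Third step.} We join the flows into a single smooth one. We place them one after the
other on the time axis, starting at $t=0$. Between the $n$-th flow and the next we leave an
interval of length $\ell_n$, on which we interpolate velocity and pressure linearly in time.
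There $\partial_tu=(u_{n+1}^--u_n^+)/\ell_n$, while $u\cdot\nabla u$, $\nabla P$ and
$\Div S(Du)$ are bounded in $L^2$ independently of $\ell_n$. If $\ell_n$ is small enough, the
integral of $\norm{E[u,P]}{2}+\norm{\Div S(Du)}{2}$ over this interval is thus at most
\[
\norm{u_{n+1}^--u_n^+}{2}+2^{-n-2}\kappa\,.
\]

The resulting pair is defined for all $t\ge0$. It is smooth except for corners in time at a
discrete set of instants. Near each such instant $t_*$ we compose it with a smooth change of
time $\varsigma$, such that $0\le\varsigma'\le2$, $\varsigma(t)=t_*$ near $t_*$, and
$\varsigma(t)=t$ for $\abs{t-t_*}\ge\ell$. The integrand above stays bounded near $t_*$,
uniformly as $\ell\to0$. Hence we can choose the numbers $\ell$ so that these changes increase
the total integral by at most $\kappa/4$.

We have obtained smooth axisymmetric $u$, $P$ on $\R^3\times[0,\infty)$, compactly supported
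on bounded time intervals, with $\Div u=0$ and
\begin{equation}
\label{eq:final}
\big|\norm{u(0)}{2}-1\big|
+\int_0^\infty\big(\norm{E[u,P]}{2}+\norm{\Div S(Du)}{2}\big)\di t\le\kappa\,.
\end{equation}
Define $f=E[u,P]-\Div S(Du)$. This function is continuous, since $p>2$, and \eqref{eq:pde}
holds. The first bound in \eqref{eq:nondecay} is contained in \eqref{eq:final}. The identity
\[
\frac12\frac{\mathrm{d}}{\mathrm{d}t}\norm{u}{2}^2=\int_{\R^3}E[u,P]\cdot u\di x
\]
gives $\big|\norm{u(t)}{2}-\norm{u(0)}{2}\big|\le\int_0^t\norm{E[u,P]}{2}\di t'$, so that the
second bound follows from \eqref{eq:final} as well.

Finally, multiplying \eqref{eq:pde} by $u$ and integrating by parts, we get
\eqref{eq:energy} with equality for all $0\le s<t$. By \eqref{eq:nondecay} this implies
$Du\in L^p(Q_\infty)$, and Korn's inequality gives $\nabla u\in L^p(Q_\infty)$. Thus $u$ is a
Leray--Hopf solution with $u_0=u(0)$. \qed

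\end{document}
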